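# Exponentially small channel-induced error in common-gate FinFET spin qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin qubits placed between the fins of a fin field-effect transistor (FinFET) can be coupled through the transistor channel, which saves most of the wiring. However, the channel electrons also relax the spins, and existing estimates allow about $10^2$ two-qubit operations within the coherence time. We show that the coupling can be separated from the relaxation without opening a gap in the channel. A quantum dot that extends smoothly along the fin tunnels almost exclusively to filled states near the band bottom. These states carry the exchange, while the Fermi surface is nearly disconnected. Within the Anderson model we prove, to all orders in the tunneling, that the channel-induced error falls exponentially with the square of the dot length at fixed gate time. For a 14 nm dot, a $\sqrt{\rm SWAP}$ gate takes less than 0.1 ns and has a channel-induced error below $10^{-8}$. One million consecutive gates accumulate an error below 3%. Leading-order estimates for hard-wall dots and moderate disorder give $10^4$–$10^6$ operations.

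## I. Introduction

Semiconductor spin qubits [1] can be integrated on a large scale only if each qubit needs few electrodes. Tanamoto and Ono [2] proposed placing quantum dots (QDs) between the fins of a FinFET under a single gate. Each fin both reads out the adjacent spins and couples them by the Ruderman–Kittel–Kasuya–Yosida (RKKY) interaction. The idea has since been carried over to gate-all-around transistors [3].

The drawback is that a conducting channel is also a heat bath. Reference [2] finds about $10^2$ operations within the coherence time at 100 mK. Rikitake and Imamura [4] found about 200 for a two-dimensional electron gas. They also showed that special QD spacings suppress singlet–triplet relaxation, although dephasing of the triplet remains. Quantum Hall edges [5] and mesoscopic rings [6] extend the range of the coupling, and Ref. [6] reports an infidelity of about 0.9% from higher-order terms. The usual way to remove the bath is to give the mediator a gap, by enclosing it in a QD [7,8] or making it superconducting [9]. This requires additional barriers or materials.

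Here we leave the channel open and gapless, and change the shape of the tunnel contact. We prove an upper bound on the channel-induced error that is exponentially small in the QD size. We also prove a lower bound on the exchange that does not deteriorate with this size. Together they guarantee more than $10^6$ operations at the gate speed of Ref. [2], with no weak-coupling or Markov approximation.

Several ingredients are known. Extended barriers conserve momentum [10], and filled orbitals mediate superexchange [11]. The antiferromagnetic part of the RKKY interaction can be described by an effective hopping between the impurities [12], and finite-range couplings have been considered in RKKY theory [13]. A depleted coupling at the Fermi level suppresses the Kondo effect [14]. Closest in spirit are "giant atoms," which interact without decay through a photonic waveguide at selected frequencies [15]. Our error estimate uses the pairing expansion developed for Gaussian environments [16]. The new elements are the use of momentum mismatch to disconnect the Fermi surface while retaining a fast exchange, and the nonperturbative guarantee for the resulting gate.

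## II. Results

### A. Extended qubits between the fin channels

We retain the layout of Ref. [2], in which $N$ QDs alternate with $N+1$ fins. There the tunneling amplitude is treated as independent of momentum. The exchange $J$ and the decoherence rate $\gamma/\hbar$ are then both proportional to the square of the tunneling strength $\Gamma$ at the Fermi level. For a one-dimensional (1D) channel and QD spacing $W$, the number of operations obtained in Ref. [2] is

$$
Q=\frac{2|J|}{\pi\gamma}=\frac{E_F\,|{\rm si}(2k_FW)|}{\pi k_BT}\le\frac{E_F}{2k_BT}. \tag{1}
$$

At the density used there and 100 mK, Eq. (1) cannot exceed $4.8\times10^3$ for any spacing or barrier.

We instead confine each QD harmonically along the channel direction $y$, and let it face its two fins through barriers that are uniform in $y$. The tunneling amplitude is then $V_k=t\hat f(k)$, where $\hat f$ is the Fourier transform of the orbital

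$$
f(y)=(\pi\sigma^2)^{-1/4}e^{-y^2/2\sigma^2}.
$$

For a two-dimensional (2D) channel, $f$ is the corresponding isotropic Gaussian. Neighboring QDs face each other across their shared fin and couple to the same transverse mode.

When $k_F\sigma\gg1$, a QD exchanges electrons essentially only with states of $|k|\lesssim1/\sigma$. These states are filled and far below $E_F$. They can mediate virtual processes, but they support no low-energy excitations.

### B. Detailed analysis of the channel-induced error

We use the tunneling Hamiltonian with its momentum dependence retained:

$$
H=H_D(s)+\sum_{a,\alpha,k}[E_k+u_{a\alpha}(s)]\,c^\dagger_{ak\alpha}c_{ak\alpha}
+t\sum_{j,\alpha}\sum_{a=j-1,j}\big[d^\dagger_{j\alpha}c_{a\alpha}(f_j)+{\rm h.c.}\big]. \tag{2}
$$

Here $s$ is time, $\alpha$ is spin, and $j=1,\dots,N$ and $a=0,\dots,N$ label the QDs and fins. The fins are taken to be infinitely long, with $E_k=\hbar^2k^2/2m^*$. The operator $c_{a\alpha}(f_j)$ annihilates an electron in the normalized orbital $f_j$ of fin $a$, and $u_{a\alpha}$ describes biases and Zeeman shifts. The QD Hamiltonian $H_D$ contains the levels $\epsilon_j$, the charging energy $U$, and any control pulses.

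The weight of $f$ is distributed over the kinetic energy $E$ with density

$$
\rho(E)=\frac{e^{-E/b}}{\sqrt{\pi bE}}\ \ \text{(1D)},\qquad
\rho(E)=\frac{e^{-E/b}}{b}\ \ \text{(2D)},\qquad
b=\frac{\hbar^2}{2m^*\sigma^2}. \tag{3}
$$

Choose a cut $E_c=E_F-w\ge b$ with $w\gg k_BT$. We call the QDs together with all fin modes below $E_c$ the *core*. The remaining modes, which include every Fermi surface, form the environment. The weight of $f$ in the environment is $\eta^2=\int_{E_c}^\infty\rho\,dE\le b\rho(E_c)$.

We define the error $\mathcal E(\tau)$ as the trace distance at time $\tau$ between two states of the core. One is the exact reduced state. The other is the state evolved unitarily by the isolated core. Thus $\mathcal E$ includes relaxation, dephasing, and leakage caused by the environment.

**Error bound.** Let the QDs have a common center along the channel and widths $\sigma_j\ge\sigma$. Let the core start in any state, uncorrelated with the environment. Let each fin and spin of the environment start in a Fermi distribution, with any temperature and chemical potential. Then, for all $t$, $H_D(s)$, and $u_{a\alpha}(s)$,

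$$
\mathcal E(\tau)\le\frac{e^{K}-1}{2},\qquad
K=64(2N-1)\,\frac{t^2\rho(E_c)\,\tau}{\hbar}\Big[1+\ln_+\frac{b\tau}{4\hbar}\Big], \tag{4}
$$

where $\ln_+x=\max(0,\ln x)$.

The proof is in Appendix C. Because it sums all orders in $t$, it covers Korringa relaxation, Kondo screening, and cotunneling between differently biased fins. The decisive factor is $\rho(E_c)\propto e^{-k_c^2\sigma^2}$, where $E_c=\hbar^2k_c^2/2m^*$.

### C. Measurement process

Loading and readout require real tunneling, so they need a different bias point. For a QD transition at energy $E$ above the band edge of a fin, the golden-rule rate is $2\pi t^2\rho(E)/\hbar$. The band edge therefore acts as a barrier gate.

For the 1D parameters of Appendix A, the loading transition lies at 75 meV, where the rate is only about 10 s$^{-1}$. At 44 meV the rate is $10^6$ s$^{-1}$, which is suitable for energy-selective readout [17]. At 10 meV, $\Gamma=\pi t^2\rho$ reaches the range 0.15–0.2 meV considered in Ref. [2].

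A measurement thus requires raising the band edge of one fin relative to the QD by 30–80 meV, with its Fermi level following the chosen transition. The common gate and the contacts of the two adjacent fins provide two independent voltage differences for this purpose. We have not calculated their lever arms.

### D. Exchange interaction and coherence time

Consider two identical QDs and their three fins, with static levels $\epsilon_0$. The qubit sector is the one in which the core is filled except for two holes, one per QD when $t=0$. Put

$$
\Delta=\epsilon_0+U,\qquad x_0=\Delta-E_c>0.
$$

**Exchange bound.** If $t\le0.45\,x_0$, this sector has an invariant four-dimensional subspace, which reduces to the bare spin states as $t\to0$. On it the core Hamiltonian is exactly $J\,\mathbf S_1\cdot\mathbf S_2$ plus a constant, and

$$
J\ge\frac{\delta_0^2}{U+\delta_0},\qquad
\delta_0=2\left[\frac{\Delta}{(1-\eta^2)t^2}+\frac{4}{x_0}\right]^{-1}. \tag{5}
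$$

The proof is in Appendix B. We use these dressed spins as the qubits. A uniform field with a common $g$ factor only adds a commuting Zeeman term.

A $\sqrt{\rm SWAP}$ gate takes $\tau_{\rm op}=\pi\hbar/2J$. Equation (5) depends on $\sigma$ only through $1-\eta^2$, which tends to one. Lengthening the QDs at fixed $t$, $U$, and $\epsilon_0$ therefore preserves the guaranteed gate speed, while Eq. (4) decreases exponentially.

**TABLE I.** Bounds from Eqs. (4) and (5) for two qubits. The carrier densities and the temperature of 100 mK are those of Ref. [2]. The other parameters are in Appendix A.

| | 1D channel | 2D channel |
|---|---|---|
| Carrier density | $0.21$ nm$^{-1}$ | $0.21^2$ nm$^{-2}$ |
| $\sigma$ | 8.4 nm | 11 nm |
| $J$ | $\ge10.6$ μeV | $\ge21.6$ μeV |
| $\tau_{\rm op}$ | $\le98$ ps | $\le48$ ps |
| Error of one gate | $\le6.3\times10^{-9}$ | $\le4.1\times10^{-9}$ |
| Error of $10^6$ gates | $\le0.022$ | $\le0.017$ |

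The 1D exchange is at least the 0.01 meV of Ref. [2]. The guaranteed number of operations is four orders of magnitude above the estimates of Refs. [2,4], and 200 times the ceiling in Eq. (1).

Temperature enters only through thermal holes below $E_c$, which are bounded at the end of Appendix C. They are negligible in Table I. At 1 K, the choice $w=4$ meV still gives a 1D single-gate error below $2\times10^{-8}$.

### E. Switching the interaction

Equation (4) does not require the QD levels to lie in the Coulomb-blockade window. The exchange can therefore be pulsed by detuning, as in a closed double QD [18], although the channel stays open.

Let $D=\epsilon_1-\epsilon_2$ with $|D|<U$, let $\Delta_j=\epsilon_j+U$, and let $O=|\langle f_1|f_2\rangle|$. To leading order in $t$ and $b/\Delta_j$, Appendix D gives

$$
J\simeq2t^4O^2\left[\frac1{\Delta_2^2(U-D)}+\frac1{\Delta_1^2(U+D)}+\frac{\Delta_1+\Delta_2}{\Delta_1^2\Delta_2^2}\right]. \tag{6}
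$$

For the 1D device with a weaker contact, $t=0.7$ meV, raising $\epsilon_1$ from $D=0$ to $D=U-0.05$ meV increases $J$ from 8 neV to about 1.2 μeV. The level $\epsilon_1$ then lies above $E_F$, so a point-contact QD would lose its electron within picoseconds. Here Eq. (4) bounds the channel-induced error of any pulse sequence lasting 1 μs by $4\times10^{-6}$.

## III. Variations of the QDs and the channel

No resonance condition on $k_F\sigma$ is needed. If the narrowest QD is 10% shorter than in Table I, Eq. (4) gives an error below $2\times10^{-6}$ over 98 ps. Widths that differ by $\pm10\%$ give $O^2=0.98$ in Eq. (6). Level offsets do not enter Eq. (4) at all, although they shift $J$, which must be calibrated.

For arbitrary orbitals and arbitrary static fin potentials, Eq. (4) holds with

$$
K=8(2N-1)\,t^2\eta^2\tau^2/\hbar^2. \tag{7}
$$

Here $\eta^2$ is the largest weight of any $f_j$ on fin eigenstates above $E_c$. Displacing the QDs along the channel does not change $\eta$. The 1D error over 98 ps then remains below $6\times10^{-8}$.

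Sharp edges and short-range disorder supply the missing momentum, so the exponential suppression becomes a power law. For these cases we give only leading-order estimates, at the level of approximation of Ref. [2]. Let $P$ be the squared overlap of $f$ with a Fermi-level wave of unit amplitude. In a clean fin, $P=|\hat f(k_F)|^2$. For $E_F=\epsilon_0+U/2$ and small $P$, Appendix D gives

$$
Q\simeq\frac{U(U+\Delta)}{16\,\Delta\,k_BT}\left(\frac{\hbar v_F}{\Delta P}\right)^2
=1.1\times10^3\left(\frac{1\ {\rm nm}}{P}\right)^2. \tag{8}
$$

**TABLE II.** Estimates from Eq. (8) for the 1D channel at 100 mK, with $U$ and $\Delta$ held fixed. Hard-wall entries use the upper envelope of $P$, and disorder entries use its mean.

| Imperfection | $P$ (nm) | $Q$ |
|---|---|---|
| Hard-wall QD, 14 nm long | 0.19 | $3\times10^4$ |
| Hard-wall QD, 28 nm long | 0.020 | $3\times10^6$ |
| Mean free path of 100 nm | 0.092 | $1\times10^5$ |
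| 10% fluctuations of $t$, correlated over 1.5 nm | 0.021 | $2\times10^6$ |

The last entry scales as the inverse fourth power of the fluctuation. A barrier whose transparency fluctuates by order unity, as an amorphous oxide may, would lose most of the gain. Epitaxial barriers are therefore preferable.

## IV. Discussion

The limit of about $10^2$ operations arises from the point-contact coupling, and is not intrinsic to a conducting channel. Equations (4) and (5) show that an open fin can mediate an equally fast gate with exponentially small decoherence, without an additional electrode.

These bounds concern the Hamiltonian (2) and only the error caused by the channel. Charge noise, nuclear spins, phonons, valley states, and pulse errors are not included. The coupling is restricted to QDs that face each other, unlike those of Refs. [5,6].

Table I also assumes that the fin is uniform over the tails of $f$, about 100 nm in 1D. This is longer than the gates of Ref. [2], whereas the hard-wall QDs of Table II fit within 28 nm. We assume a single subband. A second, weakly occupied subband would have a small $k_F$ and must be avoided.

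As in Ref. [2], we keep one orbital per QD and neglect interactions among the channel electrons. The first approximation is less accurate here, because the longitudinal level spacing $2b=5.4$ meV is smaller than $U$. Coulomb exchange in the fin, or through higher QD orbitals, restores a weak coupling to the Fermi surface. Appendix D estimates $Q\sim3\times10^4/g_x^2$ for the process in the fin, where $g_x$ is the dimensionless Coulomb amplitude at momentum transfer $k_F$. For $g_x\sim0.1$ this is of order $10^6$. In a real device we therefore expect such processes and those of Table II to set the channel-induced limit. A rigorous treatment of them, and of the readout electrostatics, remains open.

## Appendix A: Parameters

We take $m^*=0.2m_0$, so that $\hbar^2/2m^*=190.5$ meV nm$^2$. Reference [2] estimates $U=46.4$ meV for a 5 nm cube. Stretching this QD to 14 nm and scaling the capacitance with the facing area gives $U=16.6$ meV. We use this value in both dimensions.

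We choose $\epsilon_0=E_F-U/2$, $w=2$ meV, and $t=4.6$ meV. Then $x_0=10.3$ meV, and $t\le0.45x_0$ holds. The level $\epsilon_0$ is a design parameter set by the transverse confinement.

| | $E_F$ (meV) | $\Delta$ (meV) | $b$ (meV) | $\rho(E_c)$ (meV$^{-1}$) | $\delta_0$ (meV) |
|---|---|---|---|---|---|
| 1D | 82.91 | 91.21 | 2.700 | $3.68\times10^{-15}$ | 0.4256 |
| 2D | 52.79 | 61.09 | 1.574 | $6.22\times10^{-15}$ | 0.6107 |

In 1D, $k_F=0.660$ nm$^{-1}$ and $\hbar v_F=251$ meV nm. The full width at half maximum of $|f|^2$ is 14 nm. The peak amplitude $|V_{k=0}|$ is 3.5 times the constant amplitude that would give $\Gamma=0.2$ meV, so the barrier is more transparent than in Ref. [2].

With $\tau_{\rm op}/\hbar\le148.2$ meV$^{-1}$, Eq. (4) for $n$ gates in 1D reads

$$
K\le2.22\times10^{-9}\,n\,(5.61+\ln n).
$$

## Appendix B: Exchange interaction

We set $\hbar=1$ in the remaining appendices, except in $\hbar v_F$. Apply a particle–hole transformation to the core and shift the energy by a constant. A hole then has energy 0 on either QD and energy $x=\Delta-E\in[x_0,\Delta]$ in a fin. Two holes on the same QD repel with energy $U$.

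**One hole.** Define

$$
M(\lambda)=\int_0^{E_c}\frac{\rho(E)\,dE}{x+\lambda},\qquad\lambda>-x_0.
$$

Each QD touches two fins, one of which is shared. At energy $-\lambda$, the QD self-energy is therefore $-t^2M(\lambda)\begin{pmatrix}2&1\\1&2\end{pmatrix}$. The even and odd bound states $e$ and $o$ satisfy

$$
\lambda_e=3t^2M(\lambda_e),\qquad\lambda_o=t^2M(\lambda_o). \tag{B1}
$$

Since $M$ is positive and decreasing, each equation has exactly one root, and $\lambda_e>\lambda_o>0$. There is no other spectrum below $x_0$. The weights $Z_e$ and $Z_o$ of these states on the QDs obey

$$
Z_e^{-1}=1+3t^2\int_0^{E_c}\frac{\rho\,dE}{(x+\lambda_e)^2},\qquad
Z_o^{-1}=1+t^2\int_0^{E_c}\frac{\rho\,dE}{(x+\lambda_o)^2}.
$$

Put $\delta=\lambda_e-\lambda_o$. Then

$$
\frac{x+\lambda_e}{x+\lambda_o}\le1+\frac{\delta}{x_0},\qquad
\delta\le\lambda_e\le\frac{3(1-\eta^2)t^2}{x_0}. \tag{B2}
$$

For $t\le0.45x_0$, we have $(1+\delta/x_0)^2<3$. Hence $Z_e\le Z_o$.

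Equations (B1) and (B2) also give $3\lambda_o\le(1+\delta/x_0)\lambda_e$, which is equivalent to

$$
\frac2\delta\le\frac3{\lambda_e}+\frac1{x_0}.
$$

From $M(\lambda_e)\ge(1-\eta^2)/(\Delta+\lambda_e)$ and Eq. (B2),

$$
\frac3{\lambda_e}\le\frac{\Delta+\lambda_e}{(1-\eta^2)t^2}\le\frac{\Delta}{(1-\eta^2)t^2}+\frac3{x_0}.
$$

Combining these inequalities gives $\delta\ge\delta_0$.

**Two holes.** A triplet has an antisymmetric orbital wave function and does not feel $U$. The lowest triplet therefore has the exact energy $E_T=-\lambda_e-\lambda_o$.

At $U=0$, the two lowest singlet energies are $-2\lambda_e$ and $E_T$. The interaction is nonnegative, so by the min–max principle at most one singlet lies below $E_T$. It also has finite rank, so the continuum still starts at or above $x_0-\lambda_e>E_T$.

Now compress $H-E_T$ to the singlets $|ee\rangle$ and $|oo\rangle$. Their amplitudes for double occupation of either QD are $Z_e/2$ and $Z_o/2$. The resulting matrix is

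$$
\begin{pmatrix}-\delta+UZ_e^2/2&UZ_eZ_o/2\\UZ_eZ_o/2&\delta+UZ_o^2/2\end{pmatrix}.
$$

Its trace is at most $U$, and its determinant is

$$
-\delta^2-\delta U(Z_o^2-Z_e^2)/2\le-\delta^2.
$$

It thus has a negative eigenvalue $-J_0$ with $J_0(J_0+U)\ge\delta^2$. This implies $J_0\ge\delta^2/(U+\delta)$.

By the variational principle, exactly one singlet eigenstate lies below the triplet, at a distance $J\ge J_0$. Since $\delta^2/(U+\delta)$ increases with $\delta$, Eq. (5) follows.

These four eigenstates carry total spin $0\oplus1$, the representation of two spins $1/2$. On their span the Hamiltonian equals $J\,\mathbf S_1\cdot\mathbf S_2+E_T-J/4$. As $t\to0$, they tend to the four states with one hole per QD, because that level is isolated at $t=0$.

## Appendix C: Bound on the error

**Pairing expansion.** Work in the interaction picture of the isolated core and the isolated environment. Let $f_j^>$ be the part of $f_j$ above $E_c$, and put

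$$
B_{j\alpha}=t\sum_{a=j-1,j}c_{a\alpha}(f_j^>).
$$

Absorbing the fermion parity of the core into the QD operators, we can write the coupling as

$$
V(s)=\sum_\mu A_\mu(s)\otimes B_\mu(s),\qquad\|A_\mu(s)\|\le1,
$$

where $B_\mu$ runs over all $B_{j\alpha}$ and $B_{j\alpha}^\dagger$. The dynamics of the core enters only through $A_\mu(s)$. Since $V$ is bounded, the Dyson series for the reduced state converges in trace norm.

Expand its nested commutators, so that each vertex acts from the left or from the right. In each term, the core factor has trace norm at most one. The environment factor vanishes at odd order, and at order $2m$ it is a sum over Wick pairings. The ordering within a contraction depends only on the times and sides of its two vertices. After taking absolute values, the sums over labels and sides therefore factorize, and each pair contributes at most

$$
\kappa(s,s')=4\sum_{\mu,\mu'}|\langle B_\mu(s)B_{\mu'}(s')\rangle|.
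$$

The sum over the $(2m-1)!!$ pairings is symmetric in the times. Its time-ordered integral is

$$
\frac{(2m-1)!!}{(2m)!}(2K_0)^m=\frac{K_0^m}{m!},\qquad
K_0=\int_0^\tau ds\int_0^s ds'\,\kappa(s,s').
$$

The term $m=0$ is the isolated evolution. Summing over $m\ge1$ gives

$$
2\mathcal E\le e^{K_0}-1. \tag{C1}
$$

**Correlation functions.** A nonzero contraction is specified by a spin and a triple $(j,j',a)$ in which both QDs touch fin $a$. There are two spins and $4N-2$ such triples. The potentials $u_{a\alpha}$ contribute only phases. Thus

$$
\kappa(s,s')\le8(4N-2)\,t^2\max\big(|C_+(s-s')|+|C_-(s-s')|\big), \tag{C2}
$$

where the maximum is over spins and triples, and

$$
C_+(s)=\int_{E_c}^\infty r\,n\,e^{iEs}dE,\qquad
C_-(s)=\int_{E_c}^\infty r\,(1-n)\,e^{-iEs}dE.
$$

Here $n(E)$ is the occupation and $r=\sqrt{\rho_j\rho_{j'}}$, with $\rho_j$ given by Eq. (3) for width $\sigma_j$.

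Write $\rho_c=\rho(E_c)$. For $b\le E_c$, this quantity increases with $b$. Hence $r$ is decreasing and satisfies $r(E)\le\rho_ce^{-(E-E_c)/b}$ above $E_c$. It follows that $|C_+|+|C_-|\le b\rho_c$.

Next, extend $rn$ and $r(1-n)$ by zero below $E_c$. Each is then a product of a nonincreasing function with values in $[0,\rho_c]$ and a nondecreasing function with values in $[0,1]$. Each therefore has total variation at most $2\rho_c$. Integration by parts gives $|C_\pm(s)|\le2\rho_c/|s|$. Consequently,

$$
K_0\le8(4N-2)\,t^2\rho_c\,\tau\int_0^\tau\min(b,4/s)\,ds
\le64(2N-1)\,t^2\rho_c\tau\Big[1+\ln_+\frac{b\tau}4\Big].
$$

Together with Eq. (C1), this proves Eq. (4).

For general orbitals and fin potentials, the Cauchy–Schwarz inequality gives $|C_+|+|C_-|\le\eta^2$. Inserting this into Eq. (C2) proves Eq. (7).

**Thermal holes in the core.** Appendix B treats the modes below $E_c$ as full. Let $p\le e^{-w/k_BT}$ be the largest value of $1-n$ among them. As in the thermofield construction [19], write each such mode as

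$$
c=\sqrt{1-p}\,c'+\sqrt p\,c''.
$$

Both new modes have the original energy. The mode $c'$ is full, and $c''$ has occupation $(n-1+p)/p$. This reproduces every correlation function of $c$.

Assign $c'$ to the core and $c''$ to the environment. Then $t^2$ is replaced by $(1-p)t^2$ in Eq. (5). By the argument for Eq. (7), $K$ increases by at most $8(2N-1)pt^2\tau^2$. In Table I, $p\le e^{-232}$. For $w=4$ meV at 1 K, $p\le e^{-46}$. Neither affects the quoted digits.

## Appendix D: Leading-order estimates

The results in this appendix are perturbative, and they are not used in Eqs. (4), (5), or (7).

**Exchange.** Neglect the environment and set $E\simeq0$ for the core modes. At fourth order, three intermediate configurations distinguish the singlet from the triplet.

Both holes can occupy QD 1. This state is reached only from the singlet, with amplitude $\sqrt2t^2O/\Delta_2$ and energy cost $U-D$. It gives the first term of Eq. (6), and interchanging the QDs gives the second.

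Both holes can also enter the fins, with amplitude $t^2(\Delta_1^{-1}+\Delta_2^{-1})$ and cost $\Delta_1+\Delta_2$. The squared norm of this state is $4+O^2$ for the singlet and $4-O^2$ for the triplet. The difference gives the third term. For identical QDs,

$$
J\simeq\frac{4t^4}{\Delta^2}\Big(\frac1U+\frac1\Delta\Big). \tag{D1}
$$

**Relaxation.** At $E_F=\epsilon_0+U/2$, the Schrieffer–Wolff transformation [20] gives an $s$–$d$ coupling $8t^2/U$ at the Fermi level. The two fins together have spectral density $2\rho_F$, where $\rho_F=P/(\pi\hbar v_F)$. At zero field, the spin-flip rate is

$$
\gamma=2\pi(4t^2/U)^2(2\rho_F)^2k_BT.
$$

This agrees with the 1D rate of Ref. [2] when $\Gamma=2\pi t^2\rho_F$ includes both fins. Inserting it and Eq. (D1) into $Q=2J/\pi\gamma$ gives Eq. (8).

**Imperfections.** A hard-wall QD of length $\ell$ has

$$
P=\frac{8\pi^2\ell\cos^2(k_F\ell/2)}{(k_F^2\ell^2-\pi^2)^2}.
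$$

For a white-noise potential $\phi$, the Born approximation gives an overlap $\langle f|\phi|k_F\rangle/E_F$. The noise strength is $(\hbar v_F)^2/l$, where $l$ is the backscattering mean free path. Hence $\overline P=4/(k_F^2l)$.

If $t$ has relative fluctuations with correlator $\zeta^2e^{-y^2/\Lambda^2}$ and $\Lambda\ll\sigma$, then $\overline P$ equals their power spectrum at $k_F$:

$$
\overline P\simeq\sqrt\pi\,\zeta^2\Lambda\,e^{-k_F^2\Lambda^2/4}.
$$

**Coulomb exchange.** A dressed spin has weight $t^2/\Delta^2$ in each adjacent fin, near $k=0$. It exchanges with Fermi-level electrons through the Coulomb amplitude $v_C(k_F)$. Put $g_x=v_C(k_F)/(\pi\hbar v_F)$. Summing forward scattering over two directions and two fins gives $\gamma\sim2\pi(t/\Delta)^4g_x^2k_BT$. With Eq. (D1),

$$
Q\sim\frac{4\Delta(U+\Delta)}{\pi^2U g_x^2k_BT}\approx\frac{3\times10^4}{g_x^2}.
$$

## Data availability

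No experimental or simulation data were generated. All numerical values follow from the formulas in the text.
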